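\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sO}{\mathcal O}
\newcommand{\sV}{\mathcal V}

\title{Stubborn forms on singular curves and in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A nonnegative form is \emph{stubborn} if none of its odd powers is a sum of squares. Baldi, Blekherman, Kozhasov, Plaumann, Reznick and Sinn classified stubborn forms on smooth curves and stubborn ternary sextics. We classify stubborn forms on every totally real projective curve, singular and reducible curves included. We extend the theorem on sextics to del Pezzo varieties of any dimension. In particular, a nonnegative quaternary quartic that is not a sum of squares is stubborn exactly when it has at least $8$ real zeroes, counted with multiplicity. In every degree and number of variables, we find the least number of zeroes of a stubborn form whose zeroes have corank at most one. Finally, we settle the conjecture of Blekherman, Kozhasov and Reznick that extremal forms other than squares are stubborn. It holds for ternary sextics and quaternary quartics, and fails in all other cases where it is not vacuous.
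\end{abstract}

\maketitle

\section{Introduction}

One way to certify that a form $F$ is nonnegative on a real projective variety is to write an odd power of $F$ as a sum of squares. A nonnegative form with no such certificate is called \emph{stubborn}. The first example is due to Stengle \cite{St}, and Scheiderer \cite{Sch} showed that positive definite forms are never stubborn. Following work of Blekherman, Kozhasov and Reznick \cite{BKR}, two classifications were obtained by Baldi, Blekherman, Kozhasov, Plaumann, Reznick and Sinn \cite[Theorems 1.1 and 1.2]{Stub}. Let $F$ be nonnegative of degree $2d$ and not a sum of squares. On a smooth irreducible $d$-normal curve, $F$ is stubborn exactly when all its zeroes are real. A ternary sextic $F$ is stubborn exactly when its real delta invariant is at least $9$. In this paper we extend the first result to all totally real curves and the second to higher dimension.

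We begin with \emph{curves}. For singular curves, \cite{Stub} gives a sufficient condition for stubbornness, valid when the zeroes of $F$ are smooth points. Let $X$ be any totally real projective curve. Let $X_F$ be the union of those components on whose normalization $F$ is nonzero and has only real zeroes. Let $Y_F$ be obtained by normalizing $X_F$ at the zeroes of $F$ and nowhere else. Then
\[
\eta_F=\sO_{Y_F}(d)\bigl(-\tfrac12\operatorname{div}F\bigr)
\]
is a line bundle of order at most two. We regard it as trivial if $Y_F$ is empty.

\begin{theorem}[see Section \ref{sec:curves}]\label{thm:curves}
Let $X\subset\P^N$ be a totally real curve and let $F\in\R[X]_{2d}$ be nonnegative. Then $F$ is stubborn if and only if $\eta_F$ is nontrivial.
\end{theorem}

Next we turn to irreducible totally real varieties of dimension $n\ge2$. A real zero of a nonnegative form $F$ has \emph{type} $m$ if it is a smooth point at which, in real analytic coordinates,
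\begin{equation}\label{eq:type}
F=y_1^2+\dots+y_{n-1}^2+t^{2m}.
\end{equation}
By the Morse lemma with parameters, these are the isolated real zeroes at smooth points where the Hessian has corank at most one. If every real zero has a type, let $\delta(F)$ be the sum of the types. Otherwise put $\delta(F)=\infty$. For ternary forms, a finite $\delta(F)$ equals the real delta invariant of \cite{Stub}.

We call a nondegenerate such variety \emph{del Pezzo} if its general linear curve section is an elliptic normal curve. Examples are $\nu_3(\P^2)$, $\nu_2(\P^3)$, $\P^2\times\P^2$, the Grassmannian $\operatorname{Gr}(2,5)$ and normal cubic hypersurfaces. Their degrees are $9,8,6,5$ and $3$.

\begin{theorem}[see Section \ref{sec:dp}]\label{thm:dp}
\leavevmode
\begin{enumerate}
\item Let $X$ be a del Pezzo variety, and let $F\in\R[X]_2$ be nonnegative and not a sum of squares, with $\delta(F)<\infty$. Then $F$ is stubborn if and only if $\delta(F)\ge\deg X$.
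\item Let $F$ be any nonnegative quaternary quartic that is not a sum of squares. Then $\delta(F)$ is finite, and $F$ is stubborn if and only if $\delta(F)\ge8$.
\end{enumerate}
\end{theorem}

Finiteness of $\delta$ is also automatic for ternary sextics that are not sums of squares \cite{CLR}, \cite[Lemma 21]{BKR}. So the case $X=\nu_3(\P^2)$ is \cite[Theorem 1.2]{Stub}.

One implication holds much more generally. A variety satisfies \emph{property $N_{2,r}$}, where $r\ge1$, if its ideal is generated by quadrics and the following $r-1$ steps of its minimal free resolution are linear.

\begin{theorem}[see Section \ref{sec:few}]\label{thm:few}
\leavevmode
\begin{enumerate}
\item Let $X$ be irreducible and totally real of dimension at least $2$, with property $N_{2,r}$. No nonnegative $F\in\R[X]_2$ with $\delta(F)\le r+2$ is stubborn.
\item The least value of $\delta$ on stubborn forms of degree $2d$ on $\P^n$ is $3d$ if $n\ge2$ and $d\ge3$. It is $8$ if $n\ge3$ and $d=2$.
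\end{enumerate}
\end{theorem}

Thus the forms lifted from plane cubics and elliptic quartics in \cite[Section 5]{Stub} have the smallest possible $\delta$. A different link between property $N_{2,r}$ and sums of squares was found in \cite{BSV}.

Our last result is about \emph{extremal} forms, which span extreme rays of the cone of nonnegative forms. Conjecture 6 of \cite{BKR} predicts that they are squares or stubborn. It is proved there for ternary sextics, and the case of quaternary quartics is \cite[Question 7.5]{Stub}.

\begin{theorem}[see Section \ref{sec:ext}]\label{thm:ext}
Let $n,d\ge2$ and $(n,d)\ne(2,2)$. All extremal forms of degree $2d$ on $\P^n$ other than squares are stubborn if and only if $(n,d)$ is $(2,3)$ or $(3,2)$.
\end{theorem}

\begin{ex}
Consider $F_\lambda=w^4+x^2y^2+y^2z^2+z^2x^2-\lambda xyzw$ for $0<\lambda\le4$. Its Newton polytope shows that it is not a sum of squares. The Choi--Lam form $F_4$ is stubborn by \cite{BKR}. For $\lambda<4$ the real zeroes are three coordinate points, each of type $2$. So $\delta(F_\lambda)=6$, and an odd power of $F_\lambda$ is a sum of squares.
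\end{ex}

Two ideas are taken from \cite{Stub}: blowing up the real zeroes in order to apply a Positivstellensatz, and using $2$-torsion line bundles on curves as obstructions. We combine them with a descent criterion and an induction by inner projections.

\section{A criterion for stubbornness on varieties}\label{sec:crit}

A real variety is a reduced separated scheme of finite type over $\R$. It is \emph{totally real} if its real points are Zariski dense. Subvarieties and irreducible components are taken over $\C$, and are called \emph{real} if they are stable under conjugation.

Let $X\subset\P^N$, let $F\in\R[X]_{2d}$ be nonnegative, and put $U=X\setminus\sV(F)$. The sections of $\sO_U(d)$ are the fractions $G/F^j$ of degree $d$. Clearing denominators, we see that $F$ is not stubborn exactly when $F|_U$ is a sum of squares of sections of $\sO_U(d)$.

\begin{Def}
A \emph{positive model} of $F$ is a triple $(Y,M,f)$. Here $Y$ is a projective real variety containing $U$ as an open set, $M$ is a line bundle extending $\sO_U(d)$, and $f\in H^0(Y,M^2)$ extends $F|_U$ and is strictly positive on $Y(\R)$.
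\end{Def}

We need a variant of Scheiderer's Positivstellensatz \cite[Theorem 4.1]{Sch} with no assumption on the components of the variety. We deduce it from Schm\"udgen's theorem \cite{Sm}: on an affine real variety with compact real locus, every strictly positive regular function is a sum of squares.

\begin{lem}\label{lem:compact}
Let $W$ be an affine real variety with $W(\R)$ compact, and let $L$ be a line bundle on $W$. Any nowhere vanishing section $f$ of $L^2$ that is positive on $W(\R)$ is a sum of squares of sections of $L$.
\end{lem}

\begin{proof}
Let $g_1,\dots,g_m$ generate $L$. Write $f=\sum a_{ij}g_ig_j$ and $\sum g_i^2=uf$ with $a_{ij},u\in\R[W]$. Then $u>0$ on $W(\R)$. For $h\in\R[W]$ and $\varepsilon>0$, put $b_{ij}=(1-hu)a_{ij}$. We have
\[
f=(h-m\varepsilon)\sum_i g_i^2+\frac14\sum_{i,j}\Bigl((\varepsilon+b_{ij})(g_i+g_j)^2+(\varepsilon-b_{ij})(g_i-g_j)^2\Bigr).
\]
Choose $\varepsilon$ with $m\varepsilon<1/u$ on $W(\R)$. By Stone--Weierstrass we can take $h$ so close to $1/u$ that $h-m\varepsilon$ and all $\varepsilon\pm b_{ij}$ are positive on $W(\R)$. These functions are then sums of squares.
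\end{proof}

A line bundle $M$ on a projective variety $Y$ is \emph{semiample} if some power $M^{2m}$ is globally generated. Stein factorization then gives $\varphi\colon Y\to\overline Y$ with $\varphi_*\sO_Y=\sO_{\overline Y}$ and $M^{2m}=\varphi^*A$, where $A$ is ample. A \emph{fiber of $M$} is a reduced fiber of $\varphi$ over a complex point. Fibers are connected, and a curve lies in a fiber exactly when $M$ has degree zero on it. On a fiber, a section of a power of $M$ vanishes either everywhere or nowhere, since its $2m$-th power is constant.

\begin{theorem}\label{thm:descent}
Let $M$ be semiample on a projective real variety $Y$, and let $f\in H^0(Y,M^2)$. Suppose that $V=Y\setminus\sV(f)$ contains every real fiber of $M$. The following are equivalent.
\begin{enumerate}
\item $f|_V$ is a sum of squares of sections of $M|_V$.
\item On each fiber $\Phi\subset V$ we have $f=s^2$ for a section $s$ of $M|_\Phi$, which is real if $\Phi$ is real.
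\end{enumerate}
\end{theorem}

\begin{proof}
Suppose $f=\sum g_i^2$ on $V$. On $\Phi$ one of the $g_i$ vanishes nowhere. The others are constant multiples of it, with real constants if $\Phi$ is real. This gives (2).

Assume (2). Write $f^m=\varphi^*a$ with $a\in H^0(\overline Y,A)$. Then $W=\overline Y\setminus\sV(a)$ is affine, $V=\varphi^{-1}(W)$, and $W(\R)=\overline Y(\R)$ is compact. Let $\Phi$ be the fiber over $w\in W(\C)$. Since $f$ is invertible along $\Phi$, its square root $s$ lifts uniquely to each infinitesimal neighborhood of $\Phi$. By the theorem on formal functions, $s$ extends to a section of $M$ over the preimage of a neighborhood of $w$. As $\varphi$ is proper, this section generates $M$ once the neighborhood is shrunk.

Hence $L=\varphi_*(M|_V)$ is a line bundle with $\varphi^*L=M|_V$, and $f$ descends to a nowhere vanishing section of $L^2$. At a real point $w$, a real generator of $L$ pulls back to a real multiple of $s$, so $f(w)>0$. Now apply Lemma \ref{lem:compact} and pull back.
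\end{proof}

A fiber consisting of one point imposes no condition in a positive model. This gives the form of the criterion that we use.

\begin{cor}\label{cor:crit}
Let $(Y,M,f)$ be a positive model of $F$ with $M$ semiample. Suppose that for every positive-dimensional fiber $\Phi$,
\begin{enumerate}
\item[(a)] $M|_\Phi$ is trivial, and
\item[(b)] if $\Phi$ is real, then $f|_\Phi$ is the square of a nonzero real section.
\end{enumerate}
Then $F$ is not stubborn. Given \textup{(a)}, condition \textup{(b)} holds whenever $\Phi$ has a real point.\qed
\end{cor}

To prove semiampleness we use the Zariski--Fujita theorem \cite[Remark 2.1.32]{Laz}: on an irreducible projective variety, a line bundle that is ample on its base locus is semiample. We also need the following version, whose proof is standard.

\begin{lem}\label{lem:ZF}
Let $Y$ be projective over an affine variety $T$, and let $D$ be an effective Cartier divisor with $\sO_D(D)$ ample. Then $\sO_Y(kD)$ is globally generated for large $k$.
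\end{lem}

\begin{proof}
For large $k$ the bundle $\sO_D(kD)$ is globally generated and has no $H^1$. So the maps $H^1(\sO_Y((k-1)D))\to H^1(\sO_Y(kD))$ are surjective. These are noetherian modules, so the maps are eventually bijective. Then all sections of $\sO_D(kD)$ lift to $Y$, and there are no base points on $D$. There are none outside $D$ either.
\end{proof}

\section{Stubborn forms on arbitrary curves}\label{sec:curves}

Sorting components by whether they have nonreal points at infinity is familiar from sums of squares on affine curves \cite{Pl}. Here the affine curve is $X\setminus\sV(F)$.

\begin{proof}[Proof of Theorem \ref{thm:curves}]
We may assume $F\ne0$. Take the union of the components of $X$ on which $F$ is nonzero, and let $Y$ be obtained by normalizing it at the zeroes of $F$. All zeroes of $F$ on $Y$ are smooth points, and the real ones have even order. Write $\operatorname{div}F=2R+D$, where $R$ consists of real points and $D$ of nonreal points. Let $r$ be the canonical section of $\sO_Y(R)$, and put $M=\sO_Y(d)(-R)$ and $f=F/r^2$. Then $(Y,M,f)$ is a positive model.

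Since $M^2\cong\sO_Y(D)$, Lemma \ref{lem:ZF} shows that $M$ is semiample. The union of the components disjoint from $D$ is $Y_F$, and $M|_{Y_F}=\eta_F$. So the positive-dimensional fibers are the connected components of $Y_F$, and each has real points. If $\eta_F$ is trivial, then $F$ is not stubborn by Corollary \ref{cor:crit}.

Conversely, let $F^k=\sum G_i^2$ with $k$ odd. Leading terms of squares cannot cancel at a smooth real point, so $g_i=G_i/r^k$ is a regular section of $M^k$, and $f^k=\sum g_i^2$. On each connected component of $Y_F$ some $g_i$ is nonzero, and therefore nowhere zero. Thus $\eta_F^k\cong\eta_F$ is trivial.
\end{proof}

\begin{ex}
Let $X\subset\P^2$ be a conic with a tangent line, three concurrent lines, or a conic with a line meeting it in two nonreal points. We claim that $X$ has no stubborn forms of any degree.

If $Y_F\ne X$, then $Y_F$ is a pair of crossing lines or a disjoint union of smooth rational curves, and its Picard group has no torsion. Suppose $Y_F=X$. In the first two cases $\operatorname{Pic}^0(X)$ is the additive group, so $\eta_F$ is trivial. In the third case $F=a^2$ on the conic and $F=b^2$ on the line, with $a,b$ real. After changing the sign of $b$ if necessary, $a$ and $b$ agree at one intersection point. They then agree at its conjugate too, so $F$ is a square.

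This corrects \cite[Theorem 3.10(2)]{Stub}, which lists stubborn quartics on these three curves.
\end{ex}

\section{Forms with few zeroes}\label{sec:few}

From now on $X$ is irreducible and totally real of dimension $n\ge2$.

\subsection{The scheme of real zeroes}
Let $F\in\R[X]_{2d}$ be nonnegative with $\delta(F)<\infty$. At a zero as in \eqref{eq:type}, consider the ideal $I=(y_1,\dots,y_{n-1},t^m)$. A real germ $G$ satisfies
\begin{equation}\label{eq:bound}
G\in I^k\quad\Longleftrightarrow\quad G^2\le cF^k\text{ near the zero, for some }c>0.
\end{equation}
Indeed, if the $y_i$ have weight $m$ and $t$ has weight $1$, both sides say that $G$ has weighted order at least $km$. These ideals define a finite scheme $Z\subset X$ of length $\delta(F)$. It is curvilinear, that is, locally contained in a smooth curve. Hence $Z$ has finitely many subschemes, all of them real.

Let $Y$ be the blow-up of $X$ in $Z$, with exceptional Cartier divisor $E$, and put $M=\sO(d)(-E)$. Since $F\in I_Z^2$, it defines a section $f$ of $M^2$. The reduced preimage of a real zero is a $\P^{n-1}$. On it $M$ restricts to $\sO(1)$ and $f$ to a positive definite quadratic form. So $(Y,M,f)$ is a positive model, and $M$ is ample on $E$. If $\delta(F)=0$, then $M$ is ample and $F$ is not stubborn.

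For an irreducible curve $C\subset X$ with strict transform $\widetilde C$, put $\mu(C)=E\cdot\widetilde C$. This is the sum of the orders of $I_Z$ on the branches of $C$, and $M\cdot\widetilde C=d\deg C-\mu(C)$. If $C$ is smooth and has infinitely many real points, then $f|_{\widetilde C}\ne0$, and so
\begin{equation}\label{eq:curve}
\operatorname{length}(C\cap Z)=\mu(C)\le d\deg C.
\end{equation}

\begin{lem}\label{lem:finite}
Let $\Lambda$ be a space of forms of degree $d$ that vanish on $Z$ and have finitely many common zeroes on $X$. Then $M$ is semiample, and on each positive-dimensional fiber it is trivialized by an element of $\Lambda$.
\end{lem}

\begin{proof}
View $\Lambda$ as a space of sections of $M$. Its base locus lies in the union of $E$ and a finite set, where $M$ is ample. So $M$ is semiample by Zariski--Fujita, and no positive-dimensional fiber lies in this base locus.
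\end{proof}

\subsection{Inner projections}

\begin{prop}\label{prop:two}
Suppose that $X$ is cut out set-theoretically by cubics. Then no nonnegative $F\in\R[X]_2$ with $\delta(F)\le2$ is stubborn.
\end{prop}

\begin{proof}
If $\delta(F)=1$, then $M$ is globally generated and defines the projection from the zero. The positive-dimensional fibers are lines, and real lines have real points. So Corollary \ref{cor:crit} applies.

Let $\delta(F)=2$. The line $\ell$ spanned by $Z$ is not contained in $X$, by \eqref{eq:curve}. So Lemma \ref{lem:finite} applies to the linear forms vanishing on $\ell$. It remains to find a real point on a real positive-dimensional fiber $\Phi$.

These linear forms are proportional on $\Phi$, so $\Phi$ maps into a real plane $\Pi\supset\ell$. The set $\Pi\cap X$ lies on a real plane cubic. Every component of $\Phi$ meets $E$ and is not contained in $E$. Hence $\Phi$ consists of strict transforms of components of the cubic, each passing through a point of $Z$. If one of these components is real, it has odd degree or is a smooth conic with a real point, so it has infinitely many real points. Otherwise $\Phi$ consists of two conjugate lines. Since $\Phi$ is connected, they meet in exactly one point, which is real.
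\end{proof}

\begin{lem}\label{lem:proj}
Suppose that the ideal of $X\subsetneq\P^N$ is generated by quadrics. Let $F\in\R[X]_2$ be nonnegative with $\delta(F)<\infty$, and let $p$ be a real zero. The projection from $p$ maps $X$ birationally onto a variety $X'$ that is cut out set-theoretically by cubics. Moreover, $F$ is the pullback of a nonnegative $F'\in\R[X']_2$ with $\delta(F')=\delta(F)-1$.
\end{lem}

\begin{proof}
Let $p=(1:0:\dots:0)$. The ideal of $X$ has quadratic generators $x_0\ell_i+q_i$ and $g_j$, where $\ell_i,q_i,g_j$ do not involve $x_0$. The $\ell_i$ define the tangent space at $p$. They do not all vanish on $X$, so $x_0=-q_i/\ell_i$ inverts the projection.

The forms $g_j$ and $\ell_iq_k-\ell_kq_i$ vanish on $X'$. Conversely, a common zero of these forms either lifts to $X$, or lies in $\sV(\ell_1,\ell_2,\dots)$. The latter set is the image of the exceptional divisor of $\operatorname{Bl}_pX$, so it lies in $X'$. Thus $X'$ is cut out by cubics.

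Since $F$ is singular at $p$ on $X$, we have $F=x_0\ell+q$ with $\ell$ in the span of the $\ell_i$. So $F$ agrees on $X$ with a quadric $F'$ in $x_1,\dots,x_N$.

Consider $\psi\colon\operatorname{Bl}_pX\to X'$. The scheme-theoretic fiber over $v$ lies on the line $\{(x_0:sv)\}$ and satisfies the linear equations $x_0\ell_i(v)+sq_i(v)=0$. If one of them is nonzero, the fiber is a reduced point, and $\psi$ is an isomorphism over a neighborhood of $v$. Otherwise the whole line lies on $X$. In both cases a real $v$ has a real preimage, so $F'$ is nonnegative. In the second case a real $v$ is not a zero of $F'$, since $F$ has finitely many real zeroes. Hence the real zeroes of $F'$ are those of $\psi^*F'$, with the same types. Finally, blowing up the origin in \eqref{eq:type} and dividing by the square of the exceptional equation leaves one real zero of type $m-1$ if $m>1$, and none if $m=1$.
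\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:few}(1)]
We may assume $X\ne\P^N$ and $\delta(F)>0$. Take $X'$ and $F'$ from Lemma \ref{lem:proj}. It suffices to show that $F'$ is not stubborn. For $r=1$ this is Proposition \ref{prop:two}. For $r\ge2$ we use a theorem of Han and Kwak \cite[Section 3]{HK}: the projection of a nondegenerate reduced scheme with property $N_{2,r}$ from any of its smooth points has property $N_{2,r-1}$. We conclude by induction.
\end{proof}

\subsection{The sharp bound on projective space}
The variety $\nu_2(\P^n)$ has property $N_{2,5}$ (see \cite{OP}), and $\nu_3(\P^n)$ has property $N_{2,6}$ \cite{Vu}. This gives the lower bound in Theorem \ref{thm:few}(2) for $d\le3$. For larger $d$ we argue directly, without syzygies.

We use the following result of Ellia and Peskine \cite[Corollaire 2 and the remarks after it]{EP}. Let $d\ge4$, and let $S\subset\P^2$ be a finite scheme of length at most $3d$ that fails to impose independent conditions in degree $d$. Then $S$ meets a line in length at least $d+2$, or meets a conic in length at least $2d+2$, or is a complete intersection of type $(3,d)$.

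\begin{prop}
Let $d\ge4$. No nonnegative form $F$ of degree $2d$ on $\P^n$ with $\delta(F)\le3d-1$ is stubborn.
\end{prop}

\begin{proof}
A line meeting $Z$ in length at least $2$ is real, and so is a smooth conic meeting $Z$ in length at least $5$. By \eqref{eq:curve}, $Z$ meets every line in length at most $d$ and every smooth conic in length at most $2d$. Let $\rho\colon\P^n\dashrightarrow\P^2$ be a general complex linear projection. It embeds $Z$.

\emph{Step 1: $\rho(Z)$ satisfies the same bounds.} This is clear for lines. Suppose that $S\subset Z$ has length $2d+1$ and that $\rho(S)$ lies on a smooth conic for general $\rho$. Trivialize $\sO_S(1)$, and let $\Lambda\subset H^0(\sO_S)$ be the image of the linear forms. A general triple $a=(a_0,a_1,a_2)$ in $\Lambda$ satisfies a nondegenerate quadratic relation $q_a(a)=0$, unique up to scale. Let $A$ be the span of the $a_i$. Differentiating the relation as $a_i$ moves in the direction $v\in\Lambda$ gives $v\,(\partial_iq_a)(a)\in A\cdot A$. The partial derivatives span $A$, so $\Lambda\cdot A\subset A\cdot A$.

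Parametrizing the conic, we may assume $H^0(\sO_S)=\C[t]/(h)$ with $\deg h\ge9$, and $A=\langle1,t,t^2\rangle$. For $v\in\Lambda$, both $v$ and $t^2v$ are represented by polynomials of degree at most $4$. This forces $v\in A$. So $S$ spans a plane and lies on a smooth conic, a contradiction. Since $\rho(Z)$ is curvilinear, the bound for lines also gives the bound $2d$ for singular conics.

\emph{Step 2: Lemma \ref{lem:finite} applies.} Suppose that $x\notin\rho(Z)$ lies on all plane curves of degree $d$ containing $\rho(Z)$. By Step 1 and Ellia--Peskine, $\rho(Z)\cup\{x\}$ is a complete intersection of type $(3,d)$. So these plane curves always have finitely many common points. If the forms of degree $d$ containing $Z$ all vanished on a curve, its image under $\rho$ would contradict this.

\emph{Step 3: every positive-dimensional fiber has a real point.} Such a fiber contains the strict transform of an irreducible curve $C$ of some degree $c$ with $\mu(C)=dc$. The scheme $\rho(Z)$ consists of chains of infinitely near points, with $\delta(F)$ points in all. Let $\mu_1\ge\mu_2\ge\cdots$ be the multiplicities of $\rho(C)$ at these points, followed by zeroes. Multiplicities do not increase along a chain, so we can choose the ordering compatibly with the chains. Since $\rho^*I_{\rho(Z)}\subset I_Z$, we have $\sum\mu_j\ge dc$.

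The first nine points lie on a cubic. If $c\ge4$, B\'ezout's theorem gives $\mu_1+\dots+\mu_9\le3c$. Then $\mu_j\le c/3$ for $j>9$, and $\sum\mu_j\le(3d-1)c/3<dc$. Therefore $c\le3$.

It follows that $C$ is smooth, or a plane cubic with one node or cusp. So $C\cap Z$ has length at least $\mu(C)-1\ge4c-1>c^2$. This subscheme is real, so it also lies on the conjugate of $C$. B\'ezout's theorem, applied after projection, shows that $C$ is real. As $C$ has odd degree or is a smooth conic with a real point, it has infinitely many real points. Corollary \ref{cor:crit} now applies.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:few}(2)]
The bounds are attained by the lifting construction of \cite[Section 5]{Stub}, which we recall. Let $C\subset\P^n$ be a smooth plane cubic if $d\ge3$, and an elliptic normal quartic if $d=2$, with $C(\R)$ a single circle. Let $H$ be its hyperplane class and $\eta$ the nonzero real $2$-torsion class. Choose a reduced divisor $Z\sim dH+\eta$ of real points. Then $2Z$ is cut out by a form $G$ of degree $2d$, which we may take nonnegative on $C$. It is stubborn on $C$ by Theorem \ref{thm:curves}.

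The ideal of $C$ is generated in degrees at most $d$. Since $\eta\ne0$, the set $Z$ imposes independent conditions in all degrees at least $d$. So we can add an element of this ideal to make $G$ singular on $\P^n$ at all points of $Z$. Now add a large multiple of $\sum h_i^2$, where the $h_i$ span the forms of degree $d$ vanishing on $C$. The result has nondegenerate minima on $Z$, and by compactness it is positive elsewhere. It is stubborn because its restriction to $C$ is, and it has $\delta=d\deg C$.
\end{proof}

\section{Del Pezzo varieties and quaternary quartics}\label{sec:dp}

We first treat cubic hypersurfaces and then reduce to them. The use of a cubic curve through the zeroes follows the argument for sextics in \cite[Section 6.2]{Stub}.

\begin{prop}\label{prop:cubic}
Let $X\subset\P^{n+1}$ be a cubic hypersurface, and let $F\in\R[X]_2$ be nonnegative with $3\le\delta(F)<\infty$. Then $F$ is stubborn or a sum of squares.
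\end{prop}

\begin{proof}
Choose a subscheme $S\subset Z$ of length $3$. By \eqref{eq:curve}, a real line on $X$ meets $S$ in length at most $1$.

Suppose first that $S$ lies on a line $\ell=\sV(x_1,\dots,x_n)$. Then $S=\ell\cap X$, and $x_1,\dots,x_n$ is a regular sequence in the Cohen--Macaulay ring $\R[X]$. So the ideal $(x_1,\dots,x_n)^2$ is saturated, and $F=q(x_1,\dots,x_n)$ for a quadratic form $q$. Each real plane through $\ell$ meets $X$ in a cubic curve, which has real points outside $\ell$. Hence $q$ is positive semidefinite, and $F$ is a sum of squares.

Now suppose that $S$ spans a plane $\Pi$. Then $\Pi\not\subset X$, so $C=\Pi\cap X$ is a plane cubic, possibly reducible or nonreduced.

We claim that $F$ vanishes on no component of $C$. Such a component would have finitely many real points. So $C$ would be the union of a real line and a real conic $Q$ with at most one real point, with $F|_Q=0$. The part of $S$ outside $Q$ has length at most $1$. Thus $Q$ is a pair of conjugate lines through a point $p$ at which $S$ has length at least $2$. On $T_p\Pi\subset T_pX$, the Hessian of $F$ vanishes in the two directions of $Q$ and in the real direction of $S$. It therefore vanishes on $T_p\Pi$. Being semidefinite, it has corank at least $2$, a contradiction.

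So $F$ cuts out a divisor of degree $6$ on $C$. At a point of $S$, let $B$ be the local ring of $C$ and $J\subset B$ the ideal of $S$. The ring $B$ is Cohen--Macaulay of dimension one. For a general $x\in J$, the Hilbert--Samuel multiplicity $e(J)$ equals the length of $B/(x)$. As $F\in J^2$,
\[
\operatorname{length}B/(F)\ \ge\ e(J^2)\ =\ 2\operatorname{length}B/(x)\ \ge\ 2\operatorname{length}B/J.
\]
The right-hand sides add up to $6$, so equality holds throughout. Hence $S$ is a Cartier divisor on $C$ and $\operatorname{div}F=2S$. Put $\eta=\sO_C(1)(-S)$. Then $F$ induces a trivialization $f$ of $\eta^2$. The bundle $\eta$ is nontrivial, because $S$ is not collinear.

Suppose that $F^k=\sum G_i^2$ with $k$ odd. By \eqref{eq:bound}, the $G_i$ induce sections $g_i$ of $\eta^k$ with $\sum g_i^2=f^k$. Since $H^0(\sO_C)=\R$, some $g_i^2/f^k$ is a nonzero constant. Then $g_i$ trivializes $\eta^k\cong\eta$, a contradiction. So $F$ is stubborn.
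\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dp}]
(1) Let $e=\deg X$. An elliptic normal curve is projectively normal. By the usual hyperplane section argument, $X$ is therefore arithmetically Cohen--Macaulay, with the same Betti numbers as its curve section. It is smooth in codimension one, hence projectively normal. For $e\ge4$ it has property $N_{2,e-3}$, by Green's theorem for curves \cite[Theorem 4.a.1]{Gr}. Theorem \ref{thm:few}(1) and Proposition \ref{prop:two} now show that $F$ is not stubborn if $\delta(F)\le e-1$.

For the converse, we show by induction on $e$ that a non-stubborn $F$ with $e\le\delta(F)<\infty$ is a sum of squares. The case $e=3$ is Proposition \ref{prop:cubic}. For $e\ge4$, take $p$, $X'$ and $F'$ as in Lemma \ref{lem:proj}. A general curve section of $X$ through $p$ is smooth by Bertini's theorem, so it is an elliptic normal curve. Its projection from $p$ is an elliptic normal curve of degree $e-1$, and is a general curve section of $X'$. Thus $X'$ is del Pezzo of degree $e-1$, and in particular projectively normal. Since $\psi\colon\operatorname{Bl}_pX\to X'$ is birational,
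\[
\R[X']_k=H^0(\operatorname{Bl}_pX,\psi^*\sO(k)).
\]
If $F^k=\sum G_i^2$, each $G_i$ vanishes to order at least $k$ at $p$, so it lies in $\R[X']_k$. Hence $F'$ is not stubborn. By induction $F'$ is a sum of squares, and so is $F$.

(2) By (1) for $\nu_2(\P^3)$, it suffices to show that $\delta(F)<\infty$. A nonnegative quaternary quartic with infinitely many real zeroes is a sum of squares \cite{CLR}, so all real zeroes are isolated. Move one of them to $(0:0:0:1)$ and write $F=aw^2+bw+c$ with $a,b,c\in\R[x,y,z]$. Suppose that the Hessian has corank at least $2$. Then $a=0$, or $a=x^2$ in suitable coordinates. In the first case $b=0$ and $F=c$. In the second, $b^2\le4x^2c$ gives $b=2xb'$ and
\[
F=(xw+b')^2+(c-b'^2),\qquad c-b'^2\ge0.
\]
In both cases $F$ is a sum of squares by Hilbert's theorem on ternary quartics, a contradiction.
\end{proof}

\begin{ex}\label{ex:inf}
Finiteness of $\delta$ cannot be dropped from Theorem \ref{thm:dp}(1). On the normal cubic surface $x(z^2+w^2)=y^3+x^2y$ we have $xy\ge0$. So $F=x^2+3xy+y^2$ is nonnegative, and it vanishes on a line. It is not a sum of squares, being indefinite as a quadratic form. On the surface,
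\[
F^3=5x^4(z^2+w^2)+\bigl(F^3-5x^3(y^3+x^2y)\bigr).
\]
The binary form in parentheses is nonnegative. To see this, put $x=1$. Its coefficients are positive, so only $y<0$ with $F<0$ needs checking. There $y<-0.38$ and $F^3\ge-(5/4)^3>-2$, which suffices. Thus $F^3$ is a sum of squares.
\end{ex}

\section{Extremal forms that are not stubborn}\label{sec:ext}

In Sections \ref{sub:constr}--\ref{sub:nonstub}, $(n,d)$ is one of $(2,4)$, $(3,3)$ and $(4,2)$. All three pairs satisfy
\begin{equation}\label{eq:nd}
n(d-1)\le2d,\qquad 2d+1\le(n+1)d-n-1.
\end{equation}
As in Hilbert's construction of nonnegative forms, we perturb a sum of squares vanishing on a complete intersection so that one zero disappears. Here the remaining zeroes are allowed to move.

\subsection{The construction}\label{sub:constr}
Let $Q=(Q_1,\dots,Q_n)$ be real forms of degree $d$ meeting transversally in a set $\Gamma$ of $d^n$ real points. Products of linear forms show that such tuples exist. They form a Euclidean open set, so we may take $Q$ general. For $u\in\P^{n-1}(\C)$, let $C_u$ be the curve where $Q(x)\in\C u$.

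\begin{lem}\label{lem:general}
We can choose $Q$ so that only finitely many $C_u$ are reducible, and $\sum u_i^2\ne0$ for each of them.
\end{lem}

\begin{proof}
The second assertion follows from the first by a general real linear change of the $Q_i$. For $n=2$ the first is Bertini's theorem.

Let $n\ge3$. By the uniform position principle \cite[Chapter III, \S1]{ACGH}, subsets of $\Gamma$ of equal size have equal Hilbert functions. The set $\Gamma$ is a transversal section of $C_u$ by a form of degree $d$. So a component of $C_u$ of degree $c$ contains $cd$ points of $\Gamma$. It imposes at most $jc+1$ conditions on forms of degree $j$. If $C_u$ is reducible, there is a component with $c\le4$.

For $(n,d)=(3,3)$, the set $\Gamma$ lies on no quadric. We obtain $\min(3c,4)\le c+1$ and $\min(3c,10)\le2c+1$, which is impossible. For $(n,d)=(4,2)$, the set $\Gamma$ is in linearly general position, and $\min(2c,5)\le c+1$. The component is then a line through two points of $\Gamma$, or a rational normal quartic through eight. There are finitely many such curves, and each determines $u$.
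\end{proof}

Work in an affine chart containing $\Gamma$. Fix $p\in\Gamma$, and put $Z=\Gamma\setminus\{p\}$ and $F_0=\sum Q_i^2$. A form close to $F_0$ has one nondegenerate local minimum near each $z\in\Gamma$. The map sending the form to these minimum values has differential $G\mapsto(G(z))_{z\in\Gamma}$ at $F_0$. This is surjective, because $\Gamma$ imposes independent conditions in all degrees at least $n(d-1)$. So there is a real analytic arc
\[
F_t=F_0+tG+O(t^2)
\]
whose local minima $z_t$ satisfy $F_t(z_t)=0$ for $z\in Z$, and $F_t(p_t)=t$. In particular $G|_Z=0$ and $G(p)=1$. For small $t>0$ the form $F_t$ is nonnegative. Its real zeroes form the set $Z_t=\{z_t:z\in Z\}$ and have type $1$. So $F_t$ is not a square.

\subsection{Extremality}

\begin{prop}\label{prop:extremal}
For small $t>0$, every form of degree $2d$ that is singular on $Z_t$ is a multiple of $F_t$. In particular $F_t$ is extremal.
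\end{prop}

\begin{proof}
Use $Q_1,\dots,Q_n$ as local coordinates at each point of $\Gamma$, and let $\nabla$ be the gradient in these coordinates. Let $J$ be the Jacobian determinant of $Q$ in the affine chart. The Euler--Jacobi residue theorem \cite[Chapter 5]{GH}, applied to the systems $(Q_1,\dots,Q_i^2,\dots,Q_n)$, gives
\begin{equation}\label{eq:res}
\sum_{z\in\Gamma}\nabla(P/J)(z)=0\qquad\text{if }\deg P\le(n+1)d-n-1.
\end{equation}
Let $\ell=(\ell_1,\dots,\ell_n)^T$ be the affine linear functions that agree with $Q$ to first order at $p$. Suppose that $\deg P\le2d$ and $P|_Z=0$. By \eqref{eq:nd} we may apply \eqref{eq:res} to each $\ell_jP$. This gives the matrix identity
\begin{equation}\label{eq:matrix}
\sum_{z\in Z}\frac{\nabla P(z)\,\ell(z)^T}{J(z)}=-\frac{P(p)}{J(p)}\,\mathrm{Id}.
\end{equation}

Being singular on $Z_t$ is a linear system over the discrete valuation ring $\R\{t\}$. Its solution module is a direct summand, and specializes onto the solution space for small $t\ne0$. It therefore suffices to show that every analytic solution $H_t=H_0+tK+O(t^2)$ has $H_0\in\R F_0$.

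The form $H_0$ is singular on $Z$. By \eqref{eq:matrix} it vanishes at $p$, and then by \eqref{eq:res} it is singular at $p$. The ideal $(Q_1,\dots,Q_n)^2$ is saturated, so $H_0=Q^TAQ$ for a constant symmetric matrix $A$. In the local coordinates, $z_t=-\frac t2\nabla G(z)+O(t^2)$. The terms of order $t$ in $H_t(z_t)=0$ and $\nabla H_t(z_t)=0$ give
\[
K(z)=0,\qquad\nabla K(z)=A\nabla G(z)\qquad(z\in Z).
\]
Comparing \eqref{eq:matrix} for $P=K$ and $P=G$, we find $A=K(p)\,\mathrm{Id}$. So $H_0\in\R F_0$.

Finally, every nonnegative summand of $F_t$ is singular on $Z_t$, so $F_t$ is extremal.
\end{proof}

\subsection{Odd powers}\label{sub:nonstub}

\begin{prop}\label{prop:nonstub}
For small $t>0$, the form $F_t$ is not stubborn.
\end{prop}

\begin{proof}
For small $t\ge0$, let $Y_t$ be the blow-up of $\P^n$ in $Z_t$, let $M_t=\sO(d)(-E)$, and let $f_t$ be the section of $M_t^2$ induced by $F_t$. For $t>0$ this is a positive model.

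We first study $t=0$. The $Q_i$ induce sections $q_i$ of $M_0$ whose only common zero is $p$, and $f_0=\sum q_i^2$. So $M_0$ is semiample. On a positive-dimensional fiber $\Phi$ we have $q_i=u_is$, where $s$ vanishes nowhere and $u\neq0$ is constant. Both $u$ and $s$ can be taken real if $\Phi$ is real. Thus $\Phi$ consists of strict transforms of components of $C_u$ that avoid $p$. Since $p\in C_u$, the curve $C_u$ is reducible. By Lemma \ref{lem:general} there are finitely many such fibers, and on each of them $f_0=(\sum u_i^2)s^2$ vanishes nowhere.

Let $K_0$ be the union of these fibers. We have shown that $f_0|_{K_0}$ has a nowhere vanishing square root, which can be chosen compatibly with conjugation. Also $\sV(f_0)$ avoids $K_0$, so $M_0$ is ample on $\sV(f_0)$.

Now let $T$ be the real variety parametrizing a nonzero form of degree $2d$ together with $d^n-1$ distinct ordered singular points. Blowing up these points gives a smooth projective family $\mathcal Y\to T$, with a line bundle $\mathcal M$ and a section $\mathbf f$ of $\mathcal M^2$. Along our arc it specializes to $(Y_t,M_t,f_t)$. Ampleness is open in proper families \cite[Theorems 1.2.17 and 1.7.8]{Laz}. So after replacing $T$ by an affine neighborhood of $(F_0,Z)$, the bundle $\mathcal M$ is ample on the divisor $\sV(\mathbf f)$. By Lemma \ref{lem:ZF}, a power of $\mathcal M$ defines a morphism $\mathcal Y\to\P^k\times T$. In particular $M_t$ is semiample for small $t$.

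The points that are not isolated in their fibers of this morphism form a closed set. Its intersection $K_t$ with $Y_t$ is the union of the positive-dimensional fibers of $M_t$. By properness, any Euclidean neighborhood of $K_0$ in $\mathcal Y(\C)$ contains $K_t$ for small $t$.

The square roots of $\mathbf f$ form a covering space of $\mathcal Y(\C)\setminus\sV(\mathbf f)$. Our section of it over the compact set $K_0$ extends to a neighborhood of $K_0$. After shrinking the neighborhood, the extension is still compatible with conjugation. So for small $t$, the section $f_t|_{K_t}$ has a continuous nowhere vanishing square root compatible with conjugation. This root is holomorphic, hence algebraic since $K_t$ is projective. Both conditions of Corollary \ref{cor:crit} hold.
\end{proof}

\subsection{All degrees and dimensions}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
Let $(n,d)$ be $(2,3)$ or $(3,2)$, and let $F$ be extremal and not a square. Then $F$ is not a sum of squares. If it is not stubborn, Theorem \ref{thm:dp} gives $\delta(F)\le8$. The forms of degree $d$ form a space of dimension $10$, so some $G\ne0$ vanishes on the scheme of real zeroes. By \eqref{eq:bound} and compactness, $F-\varepsilon G^2\ge0$ for small $\varepsilon>0$. This contradicts extremality.

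Every other pair $(n,d)$ in the theorem is coordinatewise at least one of $(2,4)$, $(3,3)$ and $(4,2)$. For these three, Propositions \ref{prop:extremal} and \ref{prop:nonstub} give an extremal form $F$ that is neither a square nor stubborn. These properties persist when we add a variable, because a form between $0$ and $F$ cannot involve it. They persist when we multiply by $x_0^2$, because a form between $0$ and $x_0^2F$ is divisible by $x_0^2$.
\end{proof}

\section{Questions}

We do not classify the stubborn forms on $\P^n$ above the bound of Theorem \ref{thm:few}(2), except in the del Pezzo cases. The invariant $\delta$ alone cannot do so. The forms of Section \ref{sec:ext} are neither stubborn nor sums of squares and have $\delta=15,26,15$, while stubborn forms of the same formats exist with $\delta=12,9,8$.

\begin{question}
Let $F$ be a stubborn form on $\P^n$ with $\delta(F)<\infty$, and suppose that the bundle $M$ of Section \ref{sec:few} is big. Is there a real curve on which no odd power of $F$ is a sum of squares?
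\end{question}

Example \ref{ex:inf} suggests a second problem.

\begin{question}
On which del Pezzo varieties is every nonnegative quadric with $\delta=\infty$ either stubborn or a sum of squares?
\end{question}

\end{document}
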